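\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\spp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}

\title[Illposedness in $C^m$ via angular modes]
{Strong illposedness of the Euler equation in integer $C^m$ spaces via angular Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give an elementary proof of the theorem of Bourgain and Li that the incompressible Euler equation in two and three dimensions is strongly illposed in $C^m$ and $C^{m-1,1}$ for every integer $m\ge1$. Norm inflation follows from a differential inequality for one angular Fourier coefficient of the velocity around a moving particle. A single computation, free of singular integrals, covers all $m$ and both dimensions. We recover both the compactly supported and the smooth non-compact versions of the theorem. In the 3D $C^1$ case with compact support, our solutions are moreover global and have continuous vorticity.
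\end{abstract}
\maketitle

\section{Introduction}
Let $d=2$ or $3$. The velocity $u$ and pressure $p$ of an ideal fluid filling $\R^d$ satisfy
\begin{align}\label{euler}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\\
\nabla\cdot u=0,\\
u|_{t=0}=u_0.
\end{cases}
\end{align}
All velocity fields on $\R^d$ below are divergence-free, and $\omega=\curl u$. We call a field \emph{symmetric} if $d=2$, or if $d=3$ and it is axisymmetric without swirl about the $x_3$-axis. Its vorticity is then described by a scalar $q=q[u]$:
\begin{align*}
\omega=q\quad(d=2),\qquad \omega=q\,(x_2,-x_1,0)\quad(d=3).
\end{align*}
In both cases the vorticity equation is $\partial_tq+u\cdot\nabla q=0$.

It is classical that \eqref{euler} is locally solvable in $H^s$ for $s>d/2+1$, and in $C^{m,\alpha}\cap L^2$ for $m\ge1$, $0<\alpha<1$. Smooth localized symmetric data generate global solutions. See \cite{Kato,W,UY,SY} and the books \cite{MB,BCD}. In the borderline Sobolev spaces Bourgain and Li \cite{BL0} proved strong illposedness, and simpler arguments were later found by Elgindi and Jeong \cite{EJ1} and by Jeong and Kim \cite{JK}.

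The integer spaces $C^m$ were settled independently by Bourgain and Li \cite{BL} and by Elgindi and Masmoudi \cite{EM,EMnote}; see also Misio{\l}ek and Yoneda \cite{MY}. The shortest earlier argument known to us is that of \cite{EMnote}. It rests on an estimate of Calder\'on type for the commutator of a singular integral with a bi-Lipschitz change of variables, and it treats particular planar data. The result of \cite{BL} is more comprehensive. It is proved by four local constructions, according to whether $d=2$ or $3$ and whether $m=1$ or $m\ge2$, followed by an analysis of interacting patches. Informally it reads as follows.
\medskip

\noindent\textbf{Theorem \cite{BL}.} For $d=2,3$ and every integer $m\ge1$, a smooth datum can be perturbed arbitrarily little in $C^m$ so that the solution is unbounded in $C^m$, and in $C^{m-1,1}$, on every time interval $(0,t_0)$.
\medskip

Our aim is to prove the full result with one local construction, whose analysis needs little more than Taylor's formula and polar coordinates. We now state it precisely. By a \emph{solution} we mean a weak solution in $L_t^\infty(L^2\cap L^\infty\cap H^1_{\rm loc})$ on bounded time intervals. Uniqueness refers to this class.

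\begin{thm}[Non-compact case]\label{thm1}
Let $d\in\{2,3\}$, let $m\ge1$ be an integer, and let $u^{(g)}\in C_c^\infty(\R^d)$ be any velocity field whose smooth solution exists on $[0,T]$, $0<T<\infty$. For every $\epsilon>0$ there is $u^{(p)}\in C^\infty(\R^d)$ with these properties.
\begin{enumerate}
\item $\|u^{(p)}\|_{L^1}+\|u^{(p)}\|_{H^m}+\|u^{(p)}\|_{C^m}<\epsilon$.
\item The datum $u^{(g)}+u^{(p)}$ has a unique solution $u$ on $[0,T]$. It is classical, $u(t)\in C^\infty(\R^d)$ for each $t$, and
\[
u\in C([0,T];H^m),\qquad \omega\in C([0,T];L^1\cap C^{m-1}).
\]
\item For each $n\ge1$ there are times $0<t_n^1<t_n^2<\min(1/n,T)$ and a ball $B_n$ of radius $1$ such that $\|D^mu(t)\|_{L^\infty(B_n)}>n$ for all $t\in[t_n^1,t_n^2]$.
\end{enumerate}
\end{thm}

\begin{thm}[Compactly supported case]\label{thm2}
Let $d\in\{2,3\}$, let $m\ge1$ be an integer, and let $u^{(g)}\in C_c^\infty(\R^d)$ be symmetric. For every $\epsilon>0$ there is a symmetric $u^{(p)}$ with these properties.
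\begin{enumerate}
\item $u^{(p)}\in C_c^m(B(0,1))$ and $\|u^{(p)}\|_{C^m}<\epsilon$.
\item The datum $u^{(g)}+u^{(p)}$ has a unique global solution $u$. For all $T<\infty$ and $0<\alpha<1$,
\[
u\in C([0,T];H^m\cap C^{m-1,\alpha}),\qquad \omega\in C([0,T];C^{m-1}),
\]
and $\omega(t)$ is supported in a fixed ball for $0\le t\le T$.
\item There is a continuous curve $\gamma$ with $\gamma(0)=0$ such that $u(t)$ is $C^\infty$ on $\R^d\setminus\{\gamma(t)\}$ for all $t\ge0$.
\item For each $n\ge1$ there are times $0<t_n^1<t_n^2<1/n$ and an open ball $\Omega_n$ such that $u(t)\in C^\infty(\Omega_n)$ for $0\le t\le1$, and $\|D^mu(t)\|_{L^\infty(\Omega_n)}>n$ for all $t\in[t_n^1,t_n^2]$.
\end{enumerate}
\end{thm}

\begin{rem}
In both theorems $\operatorname{ess\,sup}_{0<t<t_0}\|D^mu(t)\|_\infty=\infty$ however small $t_0>0$ is. This is the illposedness in $C^m$ and in $C^{m-1,1}$.
\end{rem}

\begin{rem}
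In the numbering of the May 2014 arXiv version of \cite{BL}, Theorem \ref{thm1} contains Theorem 1.1, and Theorem \ref{thm2} contains Theorems 1.5, 1.6 and 1.8, with exceptional point $x_*=0$. The vorticity space $C_t^0C_x^m$ printed in Theorem 1.5 there must be read as $C_t^0C_x^{m-1}$, since otherwise $D^mu$ would be bounded. For $d=3$, $m=1$, the bound obtained in \cite{BL} is $\|\omega(t)\|_s\lesssim\log\log(s+100)$ for $2\le s<\infty$ and $t\le1$. Here $\omega$ is continuous and compactly supported for all time.

Our uniqueness class contains those used in \cite{BL}. In each of them either $\omega\in L^\infty\cap\dot H^{-1}$, or the Biot--Savart velocity satisfies $u\in L^\infty$ and $Du\in L^2$. In the latter case $\partial_tu$, the Leray projection of $-u\cdot\nabla u$, lies in $L^2$, and so $u$ stays in $L^2$.
\end{rem}

We next describe the argument.

\underline{The mechanism}. Follow one particle of a planar flow, and let $V(t,y)$ be the complex-valued velocity relative to it at displacement $y=\rho e^{i\theta}$. Write $[V]_n$ for the $n$th Fourier coefficient in $\theta$. If $u$ is bounded in $C^m$, then $\rho^{-m}[V]_{-m}$ is bounded, by Taylor's formula. The $\rho$-derivative of this quantity is $i\rho^{-m}[\omega]_{-m-1}$. It therefore suffices to make $[\omega]_{-m-1}$ of size $\rho^{m-1}$, with a fixed sign, on a long range of scales. We begin instead with the harmless modes $\pm(m+3)$. A strain shifts angular frequencies by $2$, and so creates the mode we want.

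\texttt{Step 1}: Local inflation (Sections \ref{sec:modes} and \ref{sec:main}). Let $X_j$ be a normalized real part of $\rho^{-j}[V]_{-j}$, so that $X_1$ measures the strain at scale $\rho$. For a perturbation of amplitude $\eta$, an assumed $C^m$ bound gives
\[
-\rho\,\partial_\rho X_m(t,\rho)\ge(m+1)\eta\int_0^t\bigl(X_1(s,\rho)-C\eta\bigr)\,ds-C\rho .
\]
If $X_1\ge\frac12$, then $X_m$ grows logarithmically as $\rho$ decreases, which is a contradiction. For $m\ge2$ the strain is nearly independent of $\rho$. For $m=1$ the perturbation acts back on the strain, but the inequality shows that it does so with the favorable sign. Hence no second order expansion of the flow is needed. In 3D we work in a meridian plane away from the axis, where the geometry affects only the term $C\rho$.

\texttt{Step 2}: Patching (Sections \ref{sec:patch} and \ref{sec:proofs}). Step 1 applies near every smooth compactly supported symmetric datum, so earlier perturbations can be counted as part of the background. The condition $\|D^mu(t)\|_\infty>n$ is open in $L^2$, so sufficiently small later perturbations preserve it. The compact case thus needs no estimates for the interaction of patches.

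Several ingredients come from earlier work. Assuming the bound to be disproved, deforming a multiscale perturbation by a strain, and gluing distant solutions are all ideas of \cite{BL0,BL}. For $m=1$ our homogeneous profile is, up to a rotation and a constant, the one that \cite{EM} superposes on a shear. The special role of the second angular mode of the vorticity goes back to Kiselev and \v Sver\'ak \cite{KS}, Elgindi \cite{E}, and Elgindi and Jeong \cite{EJ2}. Shikh Khalil \cite{SK} generates this mode by a strain to prove illposedness in $B^1_{\infty,q}$, using a leading order model and a remainder estimate. Treating a thin vortex ring as a nearly planar flow is a familiar device. Lower semicontinuity is used for patching in $W^{3,1}$ by Ban, Guo and Zhang \cite{BGZ}. Our contribution is the direct derivation of the inequality above for the true solution, and the use of its sign.

\section{Notation and preliminaries}
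We write $\|\cdot\|_s$ for the $L^s$ norm, and $|D^mu|$ for the largest absolute value of an $m$th order derivative of a component of $u$. The space $C^k$ consists of functions with bounded continuous derivatives up to order $k$. Both $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$. The flow of $u$ is $\Phi_t$. The set of symmetric fields in $C_c^\infty(\R^d)$ is $\cS$. For $w\in\cS$ the function $q[w]$ is smooth, and we put
\[
\|w\|_*=\|w\|_{C^m}+\|q[w]\|_{C^{m-1}}.
\]

\subsection{Classical facts}
We use the following standard results; see \cite{MB,BCD}.

(F1) \emph{Smooth solutions} \cite{Kato,W,UY,SY}. A datum in $\bigcap_kH^k$ has a solution on a maximal interval $[0,T^*)$ which is continuous in time with values in every $H^k$. We call such solutions \emph{smooth}. They conserve $\|u\|_2$, their flow preserves volume and transports $\spp\omega$, and $T^*<\infty$ only if $\|u(t)\|_{H^3}$ is unbounded. If $u_0\in\cS$, then $T^*=\infty$, $u(t)$ is symmetric, and
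\begin{align}\label{transport}
q(t)=q_0\circ\Phi_t^{-1}.
\end{align}

(F2) \emph{Elliptic estimates}. Let $u\in L^2$ be divergence-free, $k\ge0$, $0<\beta<1$, and let $B'\Subset B$ be balls. With $\|\cdot\|_{LL}$ the log-Lipschitz seminorm,
\begin{align}
\|u\|_\infty+\|u\|_{LL}&\lesssim\|u\|_2+\|\omega\|_\infty,\label{LL}\\
\|u\|_{C^{k+1,\beta}(B')}&\lesssim\|u\|_{2}+\|\omega\|_{C^{k,\beta}(B)},\label{schauder}\\
\|u\|_{H^{k+1}}+\|u\|_{C^{k,\beta}}&\lesssim\|u\|_2+\|\omega\|_{H^k}+\|\omega\|_{C^k}.\label{hodge}
\end{align}
Also $\|Du\|_s\le Cs\|\omega\|_s$ for $2\le s<\infty$.

(F3) \emph{Flows}. On a bounded time interval, a bounded, continuous, uniformly log-Lipschitz field has a unique flow. The maps $\Phi_t^{\pm1}(x)$ are continuous in $(t,x)$, and $\Phi_t^{\pm1}-\mathrm{id}$ is bounded in $C^{0,\beta}$ for some $\beta\in(0,1)$. If $k\ge1$ and the field is bounded in $C^k$ or $C^{k,\beta}$, globally or near a trajectory, then $\Phi_t^{\pm1}-\mathrm{id}$ is bounded in the same space, globally or near that trajectory. The global bounds and $\beta$ depend only on the bounds for the field and the length of the interval.

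(F4) \emph{Stability and uniqueness}. If $u,\tilde u$ are solutions and $Du\in L_t^\infty L^2$, the energy estimate for $e=\tilde u-u$ is
\[
\|e(t)\|_2^2\le\|e(0)\|_2^2+2\int_0^t\!\!\int|Du|\,|e|^2 .
\]
For smooth $u$ it gives
\begin{align}\label{stab}
\|e(t)\|_2\le\|e(0)\|_2\exp\int_0^t\|Du\|_\infty .
\end{align}
It also shows that a solution with $\omega\in L^\infty_t(L^2\cap L^\infty)$ is unique, by the argument of Yudovich \cite{Y}. Indeed $\int|Du||e|^2\le Cs\|e\|_2^{2-2/s}$ for $s\ge2$, so $e(0)=0$ implies $\|e(t)\|_2^2\le(2Ct)^s$. Let $s\to\infty$ for small $t$, and iterate.

\subsection{Symmetric fields as planar fields}
If $d=2$, let $\Pi=\R^2$ and $\lambda=1$. If $d=3$, let $\Pi=\{(r,0,z):r>0\}$, with coordinates $(r,z)$, and let $\lambda=r$. A symmetric field $u$ restricts to a planar field $U$ on $\Pi$, and in terms of the planar operators
\[
\dv(\lambda U)=0,\qquad \curl U:=\partial_1U_2-\partial_2U_1=\lambda q .
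\]
Regard $\Pi$ as a subset of $\mathbb C$ and $U$ as $U_1+iU_2$. With $\partial=\frac12(\partial_1-i\partial_2)$ and $\bar\partial=\frac12(\partial_1+i\partial_2)$, we have
\begin{align}\label{divcurl}
2\partial U=\dv U+i\curl U=-U\cdot\nabla\log\lambda+i\lambda q .
\end{align}
For real $\psi\in C_c^\infty(\Pi)$, let $w_\psi\in\cS$ be the field whose restriction to $\Pi$ is $\lambda^{-1}\nabla^\perp(\lambda^2\psi)$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Since $\lambda$ is affine,
\begin{align}\label{qpsi}
q[w_\psi]=\Delta\psi+3\nabla\log\lambda\cdot\nabla\psi\qquad\text{on }\Pi,
\end{align}
where $\Delta$ is the planar Laplacian.

\subsection{Angular modes}
For a function $F$ of $y=\rho e^{i\theta}$ and $n\in\mathbb Z$, let
\[
[F]_n(\rho)=\frac1{2\pi}\int_0^{2\pi}F(\rho e^{i\theta})e^{-in\theta}\,d\theta .
\]
A polynomial $P$ in $y,\bar y$ of degree less than $|n|$ has $[P]_n=0$. Since $2\partial=e^{-i\theta}(\partial_\rho-i\rho^{-1}\partial_\theta)$, we have $[2\partial F]_{n-1}=\partial_\rho[F]_n+n\rho^{-1}[F]_n$. Equivalently,
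\begin{align}\label{ode}
\partial_\rho\bigl(\rho^n[F]_n\bigr)=\rho^n\,[2\partial F]_{n-1}.
\end{align}
This identity takes the place of the Biot--Savart law.

\section{Estimates for the flow map and the angular modes}\label{sec:modes}
Fix $A\ge1$ and a closed disc $\DD\subset\Pi$ with center $c_0$ and radius $2R\le1$. Let $\eta>0$ be small and put $\tau=\eta^5$. In this section $u$ is a smooth solution with $u_0\in\cS$, and we assume:
\begin{itemize}
\item $\|u(t)\|_2+\|u(t)\|_{C^m}\le A$ for $0\le t\le\tau$;
\item $q_0(c_0+y)=g(y)+h(y)$ for $|y|\le2R$, where $\|g\|_{C^m}\le A$ and $|h(y)|\le A\eta|y|^{m-1}$.
\end{itemize}
Implicit constants, and the required smallness of $\eta$, depend only on $m$, $A$ and $\DD$.

Let $c(t)=\Phi_t(c_0)\in\Pi$. Define the relative velocity and the relative inverse flow by
\[
V(t,y)=U(t,c(t)+y)-U(t,c(t)),\qquad Y(t,y)=\Phi_t^{-1}(c(t)+y)-c_0,
\]
for $0\le t\le\tau$ and $\rho=|y|\le R$. As $|c(t)-c_0|\lesssim\tau$, the point $c(t)+y$ lies in $\DD$. In particular $\ell(t)=\lambda(c(t))$ is bounded above and below by positive constants.

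\begin{lem}[Short-time control]\label{lem:flow}
For $0\le t\le\tau$ and $\rho\le R$ we have $|Y(t,y)-y|\le\rho/2$, and
\begin{align}
Y(t,y)-y&=-\int_0^tV(s,y)\,ds+O(t^2\rho)=O(t\rho),\label{Y}\\
V(t,y)&=V(0,y)+O(\eta^2).\label{Vt}
\end{align}
\end{lem}
\begin{proof}
We have $Y(t,y)=\zeta(0)$, where $\zeta'(s)=V(s,\zeta(s))$ and $\zeta(t)=y$. Since $V$ is uniformly Lipschitz and $V(s,0)=0$, we get $|\zeta(s)-y|\lesssim t\rho$. Hence $V(s,\zeta(s))=V(s,y)+O(t\rho)$, and integration gives \eqref{Y}.

Next, $\|\partial_tu\|_2\le\|u\cdot\nabla u\|_2\lesssim1$. So $e=u(t)-u_0$ satisfies
\[
\|e\|_\infty\lesssim\|e\|_2^{2/(d+2)}\|De\|_\infty^{d/(d+2)}\lesssim\tau^{2/5}=\eta^2 .
\]
Together with $|c(t)-c_0|\lesssim\tau$, this proves \eqref{Vt}.
\end{proof}

\begin{lem}[The angular modes]\label{lem:modes}
For $0\le t\le\tau$ and $0<\rho\le\eta$,
\begin{align}
[V]_{-m}&=O(\rho^m),\label{bounded}\\
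[V]_n&=O(\eta\rho)\qquad\text{if }|n|\ge3,\label{high}\\
\rho\,\partial_\rho\bigl(\rho^{-m}[V]_{-m}\bigr)&=i\ell(t)\rho^{1-m}[h\circ Y]_{-m-1}+O(\rho).\label{resonant}
\end{align}
\end{lem}
\begin{proof}
Taylor's formula gives \eqref{bounded}. By \eqref{divcurl} and \eqref{transport},
\[
2\partial V=\bigl(-U\cdot\nabla\log\lambda+i\lambda\,g\circ Y\bigr)+i\lambda\,h\circ Y\qquad(\rho\le R),
\]
where $U$ and $\lambda$ are evaluated at $c(t)+y$. By (F3), the expression in parentheses is bounded in $C^m$. In the last term, $\lambda=\ell(t)+O(\rho)$ and $h\circ Y=O(\eta\rho^{m-1})$. Thus
\begin{align}\label{expansion}
2\partial V=P_t+i\ell(t)\,h\circ Y+O(\rho^m)\qquad(\rho\le R),
\end{align}
where $P_t$ is a polynomial of degree less than $m$ with bounded coefficients. Now \eqref{ode} with $n=-m$ gives \eqref{resonant}.

By \eqref{expansion}, $[2\partial V]_j=O(\eta+\rho)$ for $j\ne0$ and $\rho\le R$. If $n\ge3$, we integrate \eqref{ode} from $0$ to $\rho$ and get $\rho^n[V]_n=O(\eta\rho^{n+1}+\rho^{n+2})$. If $n\le-3$, we integrate from $\rho$ to $R$ and get the same bound, because the boundary term is $O(R^{n})=O(\rho^{n+2})$. For $\rho\le\eta$ this is \eqref{high}.
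\end{proof}

\section{Local $C^m$ norm inflation: the main argument}\label{sec:main}

\begin{prop}\label{prop}
Let $v\in\cS$, $\epsilon>0$ and $N\ge1$. There is $w\in\cS$, supported in $B(0,\epsilon)$ and with $\|w\|_*<\epsilon$, such that the solution $u$ with datum $v+w$ satisfies $\|D^mu(t)\|_\infty>N$ for some $t\in(0,\epsilon)$.
\end{prop}

\begin{proof}
\texttt{Step 1}: Choice of data. Fix a disc $\DD\subset\Pi\cap B(0,\epsilon)$ as in Section \ref{sec:modes}. We may assume that the strain
\[
\sigma=\bar\partial(v|_\Pi)(c_0)
\]
is nonzero. Otherwise take $\phi\in C_c^\infty(\DD)$ with $\phi(c_0+y)=y_1y_2$ for small $y$. Then $w_\phi(c_0+y)=-\lambda(c_0)\bar y+O(|y|^2)$ on $\Pi$, and we add to $v$ a nonzero multiple of $w_\phi$ with $\|\cdot\|_*<\epsilon/2$.

From now on constants may depend on $m,v,N,\DD$, but not on the small parameter $\eta$. Set
\[
\tau=\eta^5,\qquad\delta=\eta\exp(-\eta^{-7}),\qquad b=-i\sigma/\bar\sigma,
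\]
and define the real function
\[
f(y)=\rho^{m-1}\bigl(be^{-i(m+3)\theta}+\bar be^{i(m+3)\theta}\bigr).
\]
It satisfies $\Delta(\rho^2f)=-4(m+2)f$. Take a real $\chi\in C_c^\infty(\{|y|<2\})$ equal to $1$ for $|y|\le1$, and let
\[
\psi(c_0+y)=-\frac{\eta}{4(m+2)}\,\chi(y/R)\bigl(1-\chi(4y/\delta)\bigr)\rho^2f(y),
\qquad h(y)=\Delta\psi(c_0+y).
\]
By homogeneity, $|D^j\psi(c_0+y)|\lesssim\eta\rho^{m+1-j}$ for $0\le j\le m+1$, uniformly in $\delta$. Therefore
\begin{align}\label{data}
\|w_\psi\|_*\lesssim\|\psi\|_{C^{m+1}}\lesssim\eta,\qquad |h|\lesssim\eta\rho^{m-1},\qquad
h=\eta f\ \text{ for }\ \delta/2\le\rho\le R .
\end{align}

Let $u$ be the global smooth solution with datum $v+w_\psi$. By continuity in time, it suffices to show that for small $\eta$ the bound
\begin{align}\label{contra}
\|D^mu(t)\|_\infty\le N\qquad(0\le t\le\tau)
\end{align}
is impossible. Suppose it holds. Conservation of energy and interpolation give the first assumption of Section \ref{sec:modes}. The second follows from \eqref{qpsi} and \eqref{data}, with $g=(q[v]+3\nabla\log\lambda\cdot\nabla\psi)(c_0+\cdot)$. The constant $A$ is independent of $\eta$. Define
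\[
X_j(t,\rho)=\operatorname{Re}\bigl(\sigma^{-1}\rho^{-j}[V(t)]_{-j}(\rho)\bigr),\qquad j\in\{1,m\}.
\]
In the remaining steps $0\le t\le\tau$ and $\delta\le\rho\le\eta$.

\texttt{Step 2}: The differential inequality. By Lemma \ref{lem:flow}, the segment from $y$ to $Y(t,y)$ lies in the region where $h=\eta f$, and $|D^2f|\lesssim\rho^{m-3}$ on it. Taylor's formula and \eqref{Y} give
\begin{align}\label{hY}
\eta^{-1}h(Y(t,y))=f(y)-\int_0^tV(s,y)\cdot\nabla f(y)\,ds+O(t^2\rho^{m-1}).
\end{align}
We need the mode $-m-1$ of the right side. Clearly $[f]_{-m-1}=0$. Moreover $V\cdot\nabla f=V\partial f+\overline{V\partial f}$, and
\[
\partial f=\rho^{m-2}\bigl((m+1)\bar b\,e^{i(m+2)\theta}-2b\,e^{-i(m+4)\theta}\bigr).
\]
Hence
\begin{align*}
\rho^{2-m}[V\cdot\nabla f]_{-m-1}
={}&(m+1)b\,\overline{[V]_{-1}}\\
&+(m+1)\bar b\,[V]_{-2m-3}-2b\,[V]_3-2\bar b\,\overline{[V]_{2m+5}} .
\end{align*}
The second line is $O(\eta\rho)$ by \eqref{high}. Insert this and \eqref{hY} into \eqref{resonant}. Since $t\le\eta$, we obtain
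\[
-\rho\,\partial_\rho\bigl(\rho^{-m}[V(t)]_{-m}\bigr)
=(m+1)\eta\,\ell(t)\int_0^t\Bigl(ib\,\rho^{-1}\overline{[V(s)]_{-1}}+O(\eta)\Bigr)ds+O(\rho).
\]
We chose $b$ so that $ib/\sigma=1/\bar\sigma$. Dividing by $\sigma$ and taking real parts, we arrive at
\begin{align}\label{key}
-\rho\,\partial_\rho X_m(t,\rho)\ge(m+1)\eta\,\ell(t)\int_0^t\bigl(X_1(s,\rho)-C\eta\bigr)\,ds-C\rho .
\end{align}

\texttt{Step 3}: The strain stays positive. We claim that, for small $\eta$,
\begin{align}\label{positive}
X_1\ge\tfrac12\qquad\text{on }[0,\tau]\times[\delta,\eta].
\end{align}
By \eqref{data}, $V(0,y)=ay+\sigma\bar y+O(\rho^2+\eta\rho)$ with $a=\partial(v|_\Pi)(c_0)$. So \eqref{Vt} gives
\[
X_1(t,\eta)=1+O(\eta)\qquad(0\le t\le\tau).
\]
If $m\ge2$, then $V$ is bounded in $C^2$, and $[V]_{-1}=\rho\,\bar\partial V(t,0)+O(\rho^2)$. Thus $X_1(t,\rho)=X_1(t,\eta)+O(\eta)$, which proves \eqref{positive}.

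If $m=1$, let $\rho_*$ be the least number in $[\delta,\eta]$ such that $X_1\ge\frac12$ on $[0,\tau]\times[\rho_*,\eta]$. On this rectangle the integral in \eqref{key} is nonnegative, so $\partial_\rho X_1\le C$. Hence
\[
X_1(t,\rho_*)\ge X_1(t,\eta)-C\eta\ge\tfrac34\qquad(0\le t\le\tau).
\]
By uniform continuity of $X_1$, this forces $\rho_*=\delta$.

\texttt{Step 4}: Conclusion. By \eqref{key} and \eqref{positive}, there is a constant $c_1>0$ such that $-\partial_\rho X_m(\tau,\rho)\ge c_1\eta\tau/\rho-C$ on $[\delta,\eta]$. Integrating,
\[
X_m(\tau,\delta)-X_m(\tau,\eta)\ge c_1\eta^6\log(\eta/\delta)-C\eta=c_1\eta^{-1}-C\eta .
\]
By \eqref{bounded}, the left side is bounded independently of $\eta$. So \eqref{contra} fails for small $\eta$.
\end{proof}

\section{Lemmas for patching}\label{sec:patch}
The two lemmas of this section are standard in nature. They provide existence and regularity for the solutions in the theorems. Call a symmetric solution $u\in C([0,T];L^2)$ \emph{Lagrangian} if it conserves $\|u\|_2$, has bounded vorticity, and satisfies \eqref{transport}. Its flow is well defined by \eqref{LL} and (F3). Solutions with data in $\cS$ are Lagrangian.

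\begin{lem}[Regularity of the vorticity]\label{lem:reg}
Let $u$ be a Lagrangian solution on $[0,T]$ with $q_0\in C_c^{m-1}(B(0,M))$ and $\|u_0\|_2+\|q_0\|_{C^{m-1}}\le M$. Then:
\begin{enumerate}
\item $\spp\omega(t)\subset B(0,C)$ and $\|\omega(t)\|_{C^{m-1}}\le C\|q_0\|_{C^{m-1}}$, where $C=C(m,M,T)$;
\item $\omega\in C([0,T];C^{m-1})$, and $u\in C([0,T];H^m\cap C^{m-1,\alpha})$ for $0<\alpha<1$;
\item if $q_0$ is $C^\infty$ away from $0$, then $u(t)$ is $C^\infty$ away from $\Phi_t(0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L(t)=1+\max_{|x|\le M}|\Phi_t(x)|$. By \eqref{transport}, $\|\omega(t)\|_\infty\le ML(t)$. So \eqref{LL} gives $L(t)\le1+M+CM\int_0^tL$. Gronwall's inequality bounds $L$, and with it the support of $\omega$ and $\|u\|_\infty+\|u\|_{LL}$. Thus $\Phi_t^{-1}-\mathrm{id}$ is bounded in some $C^{0,\beta}$.

When $q_0\in C^{k+1}$, we can apply \eqref{transport}, \eqref{schauder} and (F3) in turn to get, with bounds uniform in $t$,
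\begin{align}\label{boot}
\Phi_t^{-1}-\mathrm{id}\in C^{k,\beta}\ \Rightarrow\ \omega\in C^{k,\beta}\ \Rightarrow\ u\in C^{k+1,\beta}\ \Rightarrow\ \Phi_t^{-1}-\mathrm{id}\in C^{k+1,\beta}.
\end{align}
Using this for $0\le k\le m-2$, we bound $\Phi_t^{-1}-\mathrm{id}$ in $C^{m-1,\beta}$. The chain rule then gives (1).

By interpolation, the spatial derivatives of $\Phi_t^{-1}$ of order at most $m-1$ are continuous in $(t,x)$. The same is then true of $\omega$, which has compact support. With \eqref{hodge} this gives (2).

For (3), consider $\{(t,x):x\ne\Phi_t(0)\}$. This set is relatively open in $[0,T]\times\R^d$, and it is a union of trajectories that start where $q_0$ is smooth. So \eqref{boot} holds for every $k$, with bounds locally uniform on this set.
\end{proof}

\begin{lem}[Gluing distant solutions]\label{lem:glue}
Let $v,\tilde v$ be smooth solutions on $[0,T]$, not necessarily symmetric, and let $\tilde v_\xi(t,x)=\tilde v(t,x-\xi)$. For large $|\xi|$, the datum $v(0)+\tilde v_\xi(0)$ has a smooth solution $u$ on $[0,T]$. As $|\xi|\to\infty$, $u-v-\tilde v_\xi\to0$ in $C([0,T];H^k)$ for every $k$.
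\end{lem}
\begin{proof}
Let $k\ge3$ and $E_\xi=v\cdot\nabla\tilde v_\xi+\tilde v_\xi\cdot\nabla v$. The space $H^k$ is an algebra, and $v,\tilde v$ are limits in $C([0,T];H^{k+1})$ of compactly supported functions. Hence $E_\xi\to0$ in $C([0,T];H^k)$. As long as $u$ exists, $e=u-v-\tilde v_\xi$ satisfies $e(0)=0$ and
\[
\partial_te+u\cdot\nabla e+e\cdot\nabla(v+\tilde v_\xi)+\nabla\pi=-E_\xi
\]
for some $\pi$. The usual $H^k$ energy estimate gives
\[
\frac d{dt}\|e\|_{H^k}\le C_k\bigl(\|v\|_{H^{k+1}}+\|\tilde v\|_{H^{k+1}}+\|e\|_{H^k}\bigr)\|e\|_{H^k}+\|E_\xi\|_{H^k}.
\]
So while $\|e\|_{H^k}\le1$ we have $\|e\|_{H^k}\le C\sup_t\|E_\xi\|_{H^k}$, with $C$ independent of $\xi$. For large $|\xi|$ this bound persists by continuity, and (F1) extends $u$ to $[0,T]$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proofs}
For every open $\Omega\subset\R^d$,
\begin{align}\label{lsc}
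F\mapsto\|D^mF\|_{L^\infty(\Omega)}\in[0,\infty]\quad\text{is lower semicontinuous on }L^2(\R^d),
\end{align}
because it is a supremum of pairings of $F$ with derivatives of test functions.

Both proofs follow one scheme. Let $u^0$ be the smooth solution with datum $u^{(g)}$, and let $\kappa_0=1$. At stage $n\ge1$ we construct a smooth solution $u^n$ and a time $t_n\in(0,1/n)$ such that
\begin{align}\label{scheme}
\|D^mu^n(t_n)\|_\infty>n,\qquad\sup_{t\in I_n}\|u^n(t)-u^{n-1}(t)\|_2\le\kappa_{n-1}.
\end{align}
Here $I_n=[0,T]$ and $t_n<T$ for Theorem \ref{thm1}, and $I_n=[0,n]$ for Theorem \ref{thm2}. By \eqref{lsc} we can then choose $0<\kappa_n\le\kappa_{n-1}/2$ such that $\|D^mF\|_\infty>n$ whenever $\|F-u^n(t_n)\|_2\le2\kappa_n$. The sequence converges in each $C(I_n;L^2)$ to a weak solution $u$, and $\|u(t_n)-u^n(t_n)\|_2\le\sum_{j\ge n}\kappa_j\le2\kappa_n$. Consequently
\begin{align}\label{limit}
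\|D^mu(t_n)\|_\infty>n\qquad\text{for all }n\ge1.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm1}]
At stage $n$, apply Proposition \ref{prop} with $v=0$, with a number $\epsilon_n\le2^{-n}\min(1,\epsilon,T)$ in place of $\epsilon$, and with
\[
N=n+1+\sup_{0\le t\le T}\|D^mu^{n-1}(t)\|_\infty .
\]
We get $w_n\in\cS$, its global solution $v^n$, and a time $t_n\in(0,\epsilon_n)$ with $\|D^mv^n(t_n)\|_\infty>N$. By Lemma \ref{lem:reg}(1) and \eqref{hodge},
\[
\sup_{0\le t\le T}\bigl(\|v^n\|_{H^m}+\|\curl v^n\|_{C^{m-1}}\bigr)\le C\epsilon_n .
\]
In this proof $C$ depends only on $m$ and $T$. By Lemma \ref{lem:glue}, for $|x_n|$ large the datum $u^{n-1}(0)+w_n(\cdot-x_n)$ has a smooth solution
\[
u^n=u^{n-1}+v^n(\cdot-x_n)+e^n
\]
on $[0,T]$. All derivatives of $v^n$ vanish at infinity, uniformly on $[0,T]$. So after increasing $|x_n|$ we have
\begin{align}\label{far}
\sup_{0\le t\le T}\bigl(\|e^n\|_{H^{m+n+2}}+\|v^n(\cdot-x_n)\|_{C^n(B(0,n))}\bigr)\le\epsilon_n .
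\end{align}
In particular $\|D^me^n\|_\infty\le C\epsilon_n$, and
\begin{align}\label{cauchy}
\sup_{0\le t\le T}\bigl(\|u^n-u^{n-1}\|_{H^m}+\|\omega^n-\omega^{n-1}\|_{C^{m-1}}\bigr)\le C\epsilon_n .
\end{align}
Thus \eqref{scheme} holds if we choose $\epsilon_n$ so that $C\epsilon_n\le\kappa_{n-1}$.

The limit $u$ has datum $u^{(g)}+u^{(p)}$, where $u^{(p)}=\sum_nw_n(\cdot-x_n)$. The norms in (1) sum to at most $C\epsilon$, which suffices because $\epsilon$ is arbitrary.

By \eqref{cauchy}, $u\in C([0,T];H^m)$ and $\omega\in C([0,T];C^{m-1})$. By (F1), the measure of $\spp\omega^n(t)$ is at most $|\spp u^{(g)}|+\sum_j|B(0,2^{-j})|$. So $\omega^n$ also converges in $C([0,T];L^1)$. By \eqref{LL} and (F4), $u$ is bounded and is the unique solution.

By \eqref{far}, $u^n$ converges in $C([0,T];C^k(B(0,k)))$ for every $k$. Hence all spatial derivatives of $u$ exist and are continuous in $(t,x)$. The pressure lies in $C([0,T];L^2)$ and solves $-\Delta p=\sum_{i,j}\partial_iu_j\partial_ju_i$, so it has the same property by interior regularity. Thus $u$ is classical and $u^{(p)}\in C^\infty$, which completes (2).

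Finally, \eqref{limit} gives a unit ball $B_n$ with $\|D^mu(t_n)\|_{L^\infty(B_n)}>n$. By \eqref{lsc} this inequality holds for all $t$ near $t_n$, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
At stage $n$, apply Proposition \ref{prop} with $v=u^{n-1}(0)\in\cS$, $N=n$, and a number $\epsilon_n\le2^{-n}\min(1,\epsilon)$. We get $w_n$, a time $t_n$, and the solution $u^n$ with datum $u^{n-1}(0)+w_n$. In \eqref{stab} the exponential factor depends only on $u^{n-1}$, so \eqref{scheme} holds if $\epsilon_n$ is small enough.

The series $u^{(p)}=\sum_nw_n$ converges in $\|\cdot\|_*$, and (1) follows. The function $q_0=q[u^{(g)}]+\sum_nq[w_n]$ belongs to $C_c^{m-1}$. It is smooth away from $0$, because $\spp w_n\subset B(0,2^{-n})$.

Fix $T<\infty$. By Lemma \ref{lem:reg}(1) and \eqref{LL}, the quantities $\|\omega^n\|_\infty$, $\|u^n\|_\infty$ and $\|u^n\|_{LL}$ are bounded on $[0,T]$ uniformly in $n$. So the convergence $u^n\to u$ is uniform. By the Arzel\`a--Ascoli theorem and uniqueness of the trajectories of $u$, the inverse flows converge pointwise. We may therefore pass to the limit in \eqref{transport}, and $u$ is Lagrangian. Lemma \ref{lem:reg} and (F4) give (2) and (3), with $\gamma(t)=\Phi_t(0)$.

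The curve $\gamma$ is Lipschitz on $[0,1]$, so $\Gamma=\gamma([0,1])$ is compact and has measure zero. Since $D^mu(t_n)\in L^2$, \eqref{limit} provides an open ball $\Omega_n$, disjoint from $\Gamma$, with $\|D^mu(t_n)\|_{L^\infty(\Omega_n)}>n$. By (3), $u(t)\in C^\infty(\Omega_n)$ for $0\le t\le1$. By \eqref{lsc}, the lower bound holds for all $t$ near $t_n$. This proves (4).
\end{proof}

\end{document}
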